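\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\sinc}{sinc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\ud}{\,\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title[The Donoho--Logan theorem in model spaces]
{A short proof of the Donoho--Logan theorem in model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this note is to give a short proof of the large sieve inequality for model
spaces due to Baranov, Jaming, Kellay and Speckbacher. The proof rests on Cauchy's theorem
in a rectangle. It covers all $1\le p<\infty$ at once and gives a smaller constant.
\end{abstract}

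\maketitle

\section{Introduction}

The purpose of this note is to show that the Donoho--Logan type theorem for model spaces,
obtained by Baranov, Jaming, Kellay and Speckbacher in \cite{BJKS}, follows from a single
contour integral.

We begin with the band-limited case. For $c>0$ and $1\le p<\infty$, the Paley--Wiener space
$PW_c^p(\R)$ consists of the entire functions of exponential type at most $c$ that belong to
$L^p(\R)$. The size of a positive Borel measure $\mu$ on $\R$ at the scale $\delta>0$ is
measured by
$$
D_\mu(\delta)=\sup_{x\in\R}\frac{\mu([x,x+\delta])}{\delta}.
$$
The following counterpart of the large sieve of number theory was found in \cite{DL}.
We quote it for comparison only.

\begin{theorem}[Donoho--Logan]\label{th:DL}
Every $f\in PW_c^2(\R)$ satisfies
\begin{equation}\label{eq:DL2}
\int_\R|f|^2\ud\mu\le\Big(1+\frac{c\delta}{\pi}\Big)D_\mu(\delta)\|f\|_2^2,
\end{equation}
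and, provided that $c\delta<2\pi$, every $f\in PW_c^1(\R)$ satisfies
\begin{equation}\label{eq:DL1}
\int_\R|f|\ud\mu\le\frac{D_\mu(\delta)}{\sinc(c\delta/2)}\|f\|_1,
\qquad\text{where }\sinc t=\frac{\sin t}{t}.
\end{equation}
\end{theorem}

We now turn to model spaces. Let $\H^p$ be the Hardy space of the upper half-plane $\C^+$,
viewed as a subspace of $L^p(\R)$. An inner function $\Theta$ on $\C^+$ generates the
\emph{model space}
$$
\K_\Theta^p=\H^p\cap\Theta\overline{\H^p}.
$$
The choice $\Theta(z)=e^{2icz}$ gives $\K^p_\Theta=e^{icz}PW_c^p(\R)$.
Theorem~1.2 of \cite{BJKS} states that, if $\Theta'\in L^\infty(\R)$ and $1\le p<\infty$, then
\begin{equation}\label{eq:BJKS}
\int_\R|f|^p\ud\mu\le C_p\big(1+\delta\|\Theta'\|_\infty\big)^pD_\mu(\delta)\|f\|_p^p,
\qquad f\in\K_\Theta^p.
\end{equation}
That paper contains two proofs. One, for $p=2$, goes through Clark bases and an oversampling
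formula. The other gives $C_p=1$ for all $p$ (Theorem~5.1 there) and is the simplest earlier
proof that we know of. Following \cite{Ba}, it represents $f'$ as an integral against the
square of a boundary reproducing kernel. It then uses the norms of these kernels to derive
Dyakonov's Bernstein-type inequality \cite{Dy}, and concludes with a discretization lemma
that bounds the samples of $f$ in terms of $\|f\|_p$ and $\|f'\|_p$.

None of these steps is needed below. We obtain \eqref{eq:BJKS} with $C_p=1$ and with
$\|\Theta'\|_\infty$ divided by $2\pi$.

\begin{theorem}\label{th:main}
Suppose that $\Theta$ is inner with $\Theta'\in L^\infty(\R)$, that $1\le p<\infty$ and that
$\delta>0$. For every positive Borel measure $\mu$ on $\R$ and every $f\in\K_\Theta^p$,
\begin{equation}\label{eq:main}
\int_\R|f|^p\ud\mu\le
\Big(1+\frac{\delta\|\Theta'\|_\infty}{2\pi}\Big)^pD_\mu(\delta)\|f\|_p^p.
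\end{equation}
\end{theorem}

The plan is to bound $|f(x)|$ by the mean value, over $[x-\delta/2,x+\delta/2]$, of a function
$F$ with controlled $L^p$ norm, and then to change the order of integration. This is how
Donoho and Logan proved \eqref{eq:DL1}. They found $F$ by inverting a convolution operator,
a method tied to translation invariance, which model spaces lack in general. Our observation
is that an explicit $F$ appears when one integrates $f$ and $\Theta\overline f$ against the
cotangent.

The tools are classical. The contour integral is the one behind the Abel--Plana summation
formula \cite[Chapter~8]{Ol}. We combine $f$ and $\Theta\overline f$ as in the usual derivation
of the reproducing formula for $\K_\Theta^p$, with $\pi\cot\pi t$ in place of $1/t$. The use of
norms on horizontal lines to bound values on $\R$ goes back to Plancherel and P\'olya
(see \cite[Section~6.7]{Bo}).

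\medskip

The note is arranged as follows. The contour integral is computed in Section~\ref{Sec:2}.
Section~\ref{Sec:3} recalls two standard facts about Hardy and model spaces.
Section~\ref{Sec:4} contains the proof of Theorem~\ref{th:main}, followed by two remarks on
the constant.

\section{Preliminary lemma}\label{Sec:2}

Throughout, $I=[-\frac12,\frac12]$ and $\nu$ is the probability measure on $(0,\infty)$ with
distribution function $\tanh\pi y$. We write
$$
Ah(t)=\int_0^\infty h(t+iy)\ud\nu(y).
$$

\begin{lemma}\label{lem:cot}
Let $h$ be holomorphic in a neighbourhood of $\{t+iy:\ t\in I,\ y\ge0\}$, and suppose that
$h(t+iy)\to0$ as $y\to\infty$, uniformly for $t\in I$. Then
\begin{equation}\label{eq:cot}
h(0)=\int_I Ah(t)\ud t-i\int_I\big(h(t)-h(0)\big)\cot\pi t\ud t.
\end{equation}
\end{lemma}

\begin{proof}
The function $G(z)=\big(h(z)-h(0)\big)\cot\pi z$ has a removable singularity at $0$.
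Since $\cot\pi(\pm\frac12+iy)=-i\tanh\pi y$, Cauchy's theorem in the rectangle
$I\times[0,R]$ gives
$$
\int_I G(t+iR)\ud t=\int_I G(t)\ud t
+\int_0^R\big(h(\tfrac12+iy)-h(-\tfrac12+iy)\big)\tanh\pi y\ud y.
$$
Put $m(y)=\int_I h(t+iy)\ud t$. The difference in the last integral is $-im'(y)$. Integrating
by parts, we see that this integral equals
$$
-im(R)\tanh\pi R+i\int_0^R m\ud\nu.
$$
As $R\to\infty$, we have $m(R)\to0$ and $\cot\pi(t+iR)\to-i$, hence $G(t+iR)\to ih(0)$,
uniformly for $t\in I$. Therefore $ih(0)=\int_I G(t)\ud t+i\int_0^\infty m\ud\nu$, which is
\eqref{eq:cot}.
\end{proof}

The lemma is a one-sided version of the identity
$h(0)=\frac\pi2\int_I\int_\R h(t+iy)\cosh^{-2}(\pi y)\ud y\ud t$ for polynomials $h$, which is
known from the theory of Bernoulli polynomials (see, {\it e.g.}, \cite{WV}).

\section{Background on model spaces}\label{Sec:3}

A function $h\in\H^p$, $1\le p<\infty$, is the Poisson integral of its boundary values
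\cite[Chapter~II]{Ga}. In particular, for $x\in\R$ and $y>0$,
\begin{equation}\label{eq:Hp}
\|h(\cdot+iy)\|_p\le\|h\|_p
\qquad\text{and}\qquad
|h(x+iy)|\le(\pi y)^{-1/p}\|h\|_p.
\end{equation}

As in \cite{BJKS}, the hypothesis $\Theta'\in L^\infty(\R)$ means that $\Theta$ extends
holomorphically across $\R$ and that its derivative is bounded on $\R$. By definition, for each
$f\in\K^p_\Theta$ there is a $g\in\H^p$ such that
\begin{equation}\label{eq:fg}
f=\Theta\overline g,\quad\text{and thus}\quad |f|=|g|,\qquad\text{on }\R.
\end{equation}
It is standard that $f$ and $g$ extend holomorphically across $\R$ as well. Indeed, $f(z)$ above
the real line and $\Theta(z)\overline{g(\overline z)}$ just below it have the same boundary
values in $L^1_{\mathrm{loc}}(\R)$, so Morera's theorem applies, and the roles of $f$ and $g$
are symmetric. This extension gives the left-hand side of \eqref{eq:main} its meaning, and it
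makes \eqref{eq:fg} valid at every point of $\R$.

\section{Proof of Theorem \ref{th:main} based on contour integration}\label{Sec:4}

We may assume that $D_\mu(\delta)<\infty$, so that $\mu$ is $\sigma$-finite. Passing to
$f(\delta z)$, $\Theta(\delta z)$ and the measure $E\mapsto\mu(\delta E)/\delta$, we may also
assume that $\delta=1$. Let $L=\|\Theta'\|_\infty$ and let $g$ be as in \eqref{eq:fg}.

Fix $x\in\R$. By Section~\ref{Sec:3}, Lemma~\ref{lem:cot} applies to $f(x+\cdot)$ and to
$g(x+\cdot)$. After conjugating the formula for $g$ and multiplying it by $\Theta(x)$, we have
\begin{align*}
f(x)&=\int_I Af(x+t)\ud t
-i\int_I\Big(\Theta(x+t)\overline{g(x+t)}-f(x)\Big)\cot\pi t\ud t,\\
f(x)&=\Theta(x)\int_I\overline{Ag(x+t)}\ud t
+i\int_I\Big(\Theta(x)\overline{g(x+t)}-f(x)\Big)\cot\pi t\ud t.
\end{align*}
We add these two identities and use that
$$
|\Theta(x+t)-\Theta(x)|\,|\cot\pi t|\le L\,|t\cot\pi t|\le\frac L\pi,
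\qquad 0<|t|\le\frac12.
$$
The result is
\begin{equation}\label{eq:point}
|f(x)|\le\int_{x+I}F(t)\ud t,
\qquad\text{where}\quad F=\frac{|Af|+|Ag|}{2}+\frac{L}{2\pi}|f|.
\end{equation}
Since $\nu$ is a probability measure, Minkowski's inequality and \eqref{eq:Hp} give
$\|Af\|_p\le\|f\|_p$ and $\|Ag\|_p\le\|g\|_p=\|f\|_p$. Hence
$\|F\|_p\le\big(1+\frac L{2\pi}\big)\|f\|_p$. Finally, by \eqref{eq:point}, Jensen's inequality
and Tonelli's theorem,
\begin{align*}
\int_\R|f|^p\ud\mu&\le\int_\R\int_{x+I}F(t)^p\ud t\ud\mu(x)\\
&=\int_\R F(t)^p\,\mu(t+I)\ud t
\le\Big(1+\frac L{2\pi}\Big)^pD_\mu(1)\|f\|_p^p.
\end{align*}
This proves the theorem.\hfill$\Box$

\begin{remark}
For $PW_c^p(\R)$ the factor in \eqref{eq:main} is $(1+c\delta/\pi)^p$. At the scale
$\delta=1/(2c)$ considered in \cite{BJKS}, it is about $1.1592$ for $p=1$ and $1.3436$ for
$p=2$. The values given by \eqref{eq:BJKS} with $C_p=1$ are $2$ and $4$. Those given by
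Theorem~\ref{th:DL}, about $1.0105$ and $1.1592$, remain smaller than ours.

On the other hand, \eqref{eq:main} shows that the factor $1+c\delta/\pi$ of \eqref{eq:DL2} is
also valid for $p=1$, with no restriction on $\delta$. An $L^1$ estimate for all $\delta$, with
the factor $\frac{80}{13}\big(1+\frac{c\delta}{2\pi}\big)$, was proved by Husain and Littmann
\cite{HL} when $\mu$ is the restriction of Lebesgue measure to a set.
\end{remark}

\begin{remark}
The factor in \eqref{eq:main} may be replaced by $1+es$, where
$s=p\delta\|\Theta'\|_\infty/(2\pi)$, and this is linear in $\delta$ for every $p$. Indeed, if
$s\le1$, then $(1+s/p)^p\le e^s\le1+es$. If $s>1$, we apply the theorem at the scale $\delta/s$
and use $D_\mu(\delta/s)\le sD_\mu(\delta)$, which gives the factor $s(1+1/p)^p\le es$.
\end{remark}

\end{document}
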